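# Uniqueness of the stationary state in the minority game with market impact: the exact range of the replica symmetric solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minority game in which each agent has $S$ strategies and gives an extra reward $\eta$ to the one she plays. Marsili, Challet and Zecchina solved this model within the replica symmetric ansatz. We determine rigorously, for every $S$, where their solution is correct. Let $\alpha$ be the number of information states per agent, $\alpha_c$ the critical point of the standard game, and $\eta_c=(1-\sqrt{\alpha_c/\alpha})_+^2$. For $0<\eta<\eta_c$ the game has exactly one stationary state, with probability exponentially close to one, even where its Lyapunov function is not convex. Learning reaches this state from all prior beliefs, and its volatility is the replica symmetric one. For every $\eta>\eta_c$ the ground state energy exceeds the replica symmetric value by an extensive amount. The results hold for the original binary strategies and for Gaussian ones.

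## 1 Introduction

In the minority game [2], a descendant of Arthur's El Farol problem [1], $N$ agents repeatedly choose between two actions and gain by being on the less crowded side. Each agent holds $S$ fixed random strategies, which prescribe an action in each of $P$ states of the world, and she learns which of them to use.

Marsili, Challet and Zecchina [3] added a reward $\eta$ for the strategy actually played, which corrects for the agent's own impact on the market. They showed that learning in continuum time decreases a function $H_\eta$. They then computed its minimum for $P/N\to\alpha$ with a replica symmetric (RS) ansatz. For $\eta>0$ the function $H_\eta$ need not be convex, and this leaves two questions. Is the RS value the true minimum? And do the agents reach it, or can they stop somewhere else?

For $S=2$, De Martino and Marsili [4] studied the de Almeida–Thouless (AT) instability of the RS solution and gave a one-step symmetry breaking approximation. Heimel and De Martino [5] corrected the AT line and identified it with the onset of memory in the dynamics. Shayeghi and Coolen [6] treated the dynamics of the standard game for general $S$. These methods are not rigorous. Moreover, a local stability condition does not exclude other, distant stationary states.

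Rigorous results exist for related models. Convex problems are solved by Gaussian comparison [7, 8]. Vilucchio et al. [9] prove RS formulas for the global minimum of non-convex generalized linear models under a stability condition. The closest work to ours in method is that of Montanari and Saeed [10]. They give sufficient conditions under which all local minima of a smooth empirical risk with Gaussian data have the same asymptotic properties. For binary spins, as arise here at $\eta=1$, there is a variational formula for the perceptron free energy [11], and Stojnic [12] improved the RS bound for the negative Hopfield model. None of these works determines the number of stationary states of the game.

Our results are stated in terms of
$$\eta_c=\Big(1-\sqrt{\alpha_c(S)/\alpha}\Big)_+^2,\tag{1}$$
where $\alpha_c(S)$ is the critical point of [3]. They hold for all $S\ge2$.

1. For $0<\eta<\eta_c$ there is exactly one stationary state, counting unstable ones as well as local minima. Learning converges to it from every initial condition.
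2. The predictability, the volatility and the number of strategies in use in this state are given by the RS solution.
3. For every $\eta>\eta_c$ the RS energy is strictly too low. In particular, the lower bound of [3] on the volatility of Nash equilibria is never attained.
4. These statements hold for the $\pm1$ strategies of the original model, and not only for a Gaussian version.

The proof counts stationary states in the spirit of the Kac–Rice method [13], which was applied to the equilibria of ecosystems in [14]. Like Huang and Sellke [15], we control approximate stationary points as well as exact ones. This lets us pass to binary strategies by a multiplicative form of Lindeberg's method, a device also used by Kim [16].

## 2 The game

### 2.1 Strategies and learning

Strategy $s\in\{1,\dots,S\}$ of agent $i$ prescribes the action $a^\mu_{s,i}$ in state $\mu\in\{1,\dots,P\}$, and the states are equally likely. The $a^\mu_{s,i}$ are independent. They are either uniform on $\{\pm1\}$ (*binary* strategies) or standard normal (*Gaussian* strategies). Let $J$ be the $P\times NS$ matrix with entries $a^\mu_{s,i}/\sqrt P$. We fix $S$ and let $N\to\infty$ with $P/N\to\alpha\in(0,\infty)$.

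Agent $i$ plays a mixed strategy $\pi_i$ in the simplex $\Delta\subset\mathbb R^S$, so $\pi\in K=\Delta^N$. The predictability, the self-overlap and the Lyapunov function are
$$H=|J\pi|^2,\qquad G=|\pi|^2/N,\qquad H_\eta=H-\eta|\pi|^2 .$$
The volatility $\sigma^2$ is the mean square of the total action. If $J_i$ denotes the $S$ columns of agent $i$, then
$$\big|\sigma^2/N-(H/N+1-G)\big|\le 2\max_i\|J_i^TJ_i-I\|_{\rm op}.\tag{2}$$
The right side exceeds a given positive number only with exponentially small probability.

The continuum time dynamics of [3], with scores $U_{s,i}$ and learning rates $\Gamma_i>0$, is
$$\frac{dU}{d\tau}=v(\pi):=\eta\pi-J^TJ\pi=-\tfrac12\nabla H_\eta,\qquad \pi_{s,i}=\frac{e^{\Gamma_iU_{s,i}}}{\sum_{s'}e^{\Gamma_iU_{s',i}}}.\tag{3}$$
The initial scores are the prior beliefs.

### 2.2 Stationary states

We call $\pi\in K$ a *stationary state* if every agent uses only strategies whose scores grow fastest:
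$$\pi_{s,i}>0\ \Longrightarrow\ v_{s,i}(\pi)=\max_{s'}v_{s',i}(\pi).$$
All local minima of $H_\eta$ on $K$ are stationary states, and the definition also admits saddles.

We say that an event holds *with overwhelming probability* (w.o.p.) if its probability is at least $1-e^{-cN}$ for some $c>0$ and all large $N$.

## 3 The replica symmetric solution

The solution is expressed through a single agent. Let $z$ be standard normal in $\mathbb R^S$ and let $\Pi$ be the Euclidean projection onto $\Delta$. Put $\pi^y=\Pi(yz)$, and let $n$ be the number of its positive components. Define
$$G_y=\mathbb E|\pi^y|^2,\qquad \zeta_y=\mathbb E\,z\cdot\pi^y,\qquad f_y=\mathbb En-1,$$
$$w_y=\frac{\zeta_y}{\sqrt{G_y}},\qquad \kappa_y=\frac{\sqrt{G_y}}{y},\qquad g_y=1-\frac{\mathbb E[1/n]}{G_y}.$$
Values at $y=0$ and $y=\infty$ are defined as limits. Thus $G_0=1/S$, $w_0=0$, $G_\infty=1$, $f_\infty=\kappa_\infty=0$ and $w_\infty=m_S:=\mathbb E\max_sz_s$. Finally put
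$$\Theta_y=\Big(1-\frac{w_y}{\sqrt\alpha}\Big)_+\Big(1-\frac{\kappa_y}{\sqrt\alpha}\Big)_+,\qquad E_y=G_y\Big[\Big(1-\frac{w_y}{\sqrt\alpha}\Big)_+^2-\eta\Big].$$

**Lemma 1.**

(a) For $0<y<\infty$ we have $0<g_y<1/2$ and $f_y=w_y\kappa_y$, and $G_y$ is strictly increasing. The difference $\kappa_y-w_y$ has a single zero $y_c$, where it changes from positive to negative. The function $w_y$ is maximal at $y_c$.

(b) $\Theta_y$ vanishes for small $y$ and is strictly increasing wherever it is positive. For $\eta>0$ the function $E_y$ has a unique minimizer $\hat y\in(0,\infty]$. It is the root of $\Theta_y=\eta$ if $\eta<\Theta_\infty$, and it is $\infty$ otherwise.

The critical point is $\alpha_c(S)=w_{y_c}^2$, and hence $\eta_c=\Theta_{y_c}$. The RS solution is
$$\hat G=G_{\hat y},\qquad \hat\rho=(1-w_{\hat y}/\sqrt\alpha)_+,\qquad \hat f=f_{\hat y},\qquad \hat E=\hat G(\hat\rho^2-\eta).$$
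Solved for $\alpha$, the equation $\Theta_y=\eta$ is the saddle point equation of [3], where $\zeta$ has the opposite sign. The susceptibility of [3] is $\chi=1/\hat\rho-1$. The AT condition found in [5] for $S=2$ is $\alpha[1-\eta(1+\chi)]^2=\hat f$. In our notation it reads $\kappa_{\hat y}=w_{\hat y}$, that is, $\eta=\eta_c$.

## 4 Collective behavior

We state the results here and prove them in the appendix. Strategies may be binary or Gaussian.

### 4.1 $0<\eta<\eta_c$: a single stationary state

**Theorem 1.** Let $0<\eta<\eta_c$ and $\gamma>0$. The following hold w.o.p.

(a) There is exactly one stationary state. For all initial scores and all learning rates, the solution of (3) converges to it.

(b) In this state $G$, $H/N$, $\sigma^2/N$ and the mean number of strategies used per agent are within $\gamma$ of
$$\hat G,\qquad \hat\rho^2\hat G,\qquad 1-(1-\hat\rho^2)\hat G,\qquad 1+\hat f$$
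respectively.

This goes well beyond convexity. By the Marchenko–Pastur law, convexity of $H_\eta$ on $K$ requires $\eta\le(1-\sqrt{(S-1)/\alpha})_+^2$. For $S=2$ and $\alpha=1$ this excludes every $\eta>0$. With $\alpha_c(2)\simeq0.3374$ from [3], Theorem 1 applies up to $\eta_c\simeq0.176$.

The limiting volatility equals $\hat E+1-(1-\eta)\hat G$. Since $d\hat E/d\eta=-\hat G$, its derivative in $\eta$ is $-(1-\eta)\,d\hat G/d\eta$, which is negative. Throughout this phase, a larger correction for market impact therefore improves global efficiency, whatever the prior beliefs.

### 4.2 $\eta>\eta_c$: failure of replica symmetry

**Theorem 2.** Let $\eta>\eta_c$. There is $c>0$ such that w.o.p.
$$\min_K H_\eta\ge N(\hat E+c).$$

Both $\min H_\eta/N$ and $\hat E$ are 1-Lipschitz in $\eta$. The two theorems thus give, for every $\eta>0$,
$$\min_KH_\eta/N\to\hat E\ \text{ in probability}\quad\Longleftrightarrow\quad\eta\le\eta_c .$$
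At $\eta=1$, Theorem 2 and (2) show that w.o.p. every strategy profile has
$$\sigma^2/N\ge(1-m_S/\sqrt\alpha)_+^2+c'$$
for some $c'=c'(\alpha,S)>0$. The bound of [3] for Nash equilibria is the same expression without $c'$.

## 5 Discussion

The threshold (1) is the point where the RS energy $\hat E$ changes sign, and the proof shows why this matters. For $\eta<\eta_c$ the function $H_\eta$ is positive on all of $K$. At positive energy the exponential growth rate of the number of stationary states cannot be positive, by inequality (10) below. This forces every stationary state to have the statistics of the single agent of Section 3. A state with those statistics is a strict local minimum. Since there are then no saddles to separate different minima, the minimum is unique.

Some questions remain. For $\eta>\eta_c$ we prove that the RS solution fails, but we do not compute the true minimum or count the stationary states. This range includes the jump at $\eta=0^+$ for $\alpha<\alpha_c$. Our dynamical statement concerns Eq. (3), and not the stochastic game at finite learning rate or with endogenous information.

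## Appendix: proofs

We write $\|x\|=|x|/\sqrt N$. The letters $c,C$ denote positive constants independent of $N$. Fix $L\ge2$ such that $\mathbb P(\|J\|_{\rm op}>L)\le e^{-2N}$ for both kinds of strategies [19]. On $\mathbb R^{NS}$ the projection $\Pi$ acts agent by agent. We keep the notation $\pi^y=\Pi(yz)$, so that $\pi^0$ is the uniform profile.

### A.1 One agent: proof of Lemma 1

On its support $A$, of size $n$, we have $\pi^y_s=1/n+y(z_s-\bar z_A)$, where $\bar z_A$ is the mean of $z$ over $A$. Hence $y\,\partial_y\pi^y=\pi^y-1_A/n$, a vector of squared norm $|\pi^y|^2-1/n$. This gives
$$yG'=2gG,\qquad y^2\zeta'=gG.$$
Gaussian integration by parts gives $\zeta=yf$. Therefore
$$f=w\kappa,\qquad y\kappa'=-(1-g)\kappa,\qquad yw'=g(\kappa-w).\tag{4}$$

Clearly $g>0$. The condition that the strategies outside $A$ are unused involves only $\bar z_A$ and $z_{A^c}$, which are independent of $(z_s-\bar z_A)_{s\in A}$. So, given $A$, the law of $\pi^y$ is the uniform law on the face reweighted by $e^{-|\pi|^2/2y^2}$. The uniform law has $\mathbb E|\pi|^2=2/(n+1)$, and the reweighting can only lower this mean. Thus $G<2\,\mathbb E[1/n]$, which is $g<1/2$.

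The difference $\kappa-w$ goes from $+\infty$ to $-m_S$, and by (4) it has negative derivative at each zero. This proves (a).

Where $\Theta>0$,
$$y(\log\Theta)'=\frac{(1-g)\kappa}{\sqrt\alpha-\kappa}-\frac{g(\kappa-w)}{\sqrt\alpha-w}>0.$$
The inequality is clear if $w\ge\kappa$, and it follows from $g<1/2$ if $w<\kappa$. Also
$$yE'=2gG\big[(1-w/\sqrt\alpha)_+(1-\kappa/\sqrt\alpha)-\eta\big],$$
which has the sign of $\Theta-\eta$. This proves (b). ∎

### A.2 Three estimates

In A.2–A.5 the strategies are Gaussian. We assume $0<\eta<1$, except in the last step of A.5.

A face $F$ of $K$ is a product of faces $F_i$ of $\Delta$, each identified with a set of strategies. Let $T_F$ be its tangent space and $k=\dim T_F$. Its normal cone is
$$C_F=\{v:\ v_{s,i}=\max_{s'}v_{s',i}\text{ for all }i\text{ and all }s\in F_i\},$$
which spans $T_F^\perp$. Let $Q_F$ be the form $|Jd|^2-\eta|d|^2$ on $T_F$.

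For $b>0$, a vector $x$ equals $b\pi+v$ with $\pi\in F$, $v\in C_F$ for some $F$ exactly when $\pi=\Pi(x/b)$. The polyhedra $bF+C_F$ therefore tile $\mathbb R^{NS}$. The map $(\pi,v)\mapsto b\pi+v$ has Jacobian $b^k$.

We allow a deterministic field $h\in\mathbb R^{NS}$ with $\|h\|\le2L^2$, which will be needed in A.6. All estimates are uniform in $h$. An *$\varepsilon$-state* is a tuple $(F,\pi,v,u)$ with $\pi\in F$, $v\in C_F$, $u\in\mathbb R^P$ and $\|u\|,\|v\|\le2L^2$, whose residual
$$R=(J\pi-u,\ J^Tu+v+h-\eta\pi)$$
satisfies $\|R\|\le\varepsilon$. Its *type* is
$$(G,\rho,f)=(\|\pi\|^2,\ |u|/|\pi|,\ k/N).$$
If $\|J\|_{\rm op}\le L$, stationary states are the $0$-states with $h=0$. Pairing $R$ with $(-u,\pi)$ gives
$$(v+h)\cdot\pi/N=(\eta-\rho^2)G+O(\|R\|).\tag{5}$$

We use Gordon's inequality [7] in the following form. For deterministic $X\subset K$ and $\gamma>0$, w.o.p.
$$\inf_{\pi\in X}\frac{|J\pi|}{|\pi|}\ge1-\frac{\mathcal W(X)}{\sqrt P}-\gamma,\qquad \mathcal W(X)=\mathbb E\sup_{\pi\in X}\frac{z\cdot\pi}{|\pi|}.\tag{6}$$

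**Lemma 2.** Let $\gamma>0$. W.o.p. every $\pi\in K$ satisfies $|J\pi|/|\pi|\ge1-w_y/\sqrt\alpha-\gamma$, where $y\in[0,\infty]$ is defined by $G_y=\|\pi\|^2$.

*Proof.* For $0<y<\infty$, the projection inequality $(yz-\pi^y)\cdot(\pi-\pi^y)\le0$ reads
$$z\cdot\pi\le z\cdot\pi^y+\frac{|\pi|^2-|\pi^y|^2-|\pi-\pi^y|^2}{2y}.\tag{7}$$
So, on a thin enough shell around $\|\pi\|^2=G_y$, the quantity $\mathcal W/\sqrt N$ exceeds $w_y$ by as little as we wish. The same holds for $y=0$, because $\|\pi-\pi^0\|^2=\|\pi\|^2-1/S$. It holds for $y=\infty$, because $z\cdot\pi\le\sum_i\max_sz_{s,i}$. Cover $K$ by finitely many shells and apply (6). ∎

Call agent $i$ *$t$-marginal* if $(\pi_i,v_i)$ is within distance $t$ of the relative boundary of $F_i\times C_{F_i}$.

**Lemma 3.** Let $\beta,\rho_0>0$. For small $t>0$, with probability at least $1-e^{-N}$, every $t$-state with $\rho\ge\rho_0$ has at most $\beta N$ agents that are $t$-marginal.

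*Proof.* Both $\pi$ and $v$ are 1-Lipschitz functions of $x=\pi+v$. For a marginal agent, $x_i$ is within $t$ of one of finitely many fixed hyperplanes.

Round $(x,u)$ to the grid $t\mathbb Z^D$, where $D=NS+P$. For states with more than $\beta N$ marginal agents, the corresponding grid cells have total volume at most $C^Nt^{\beta N}$. To see this, choose the marginal agents and their hyperplanes in at most $C^N$ ways. Then bound the indicator of the ball of radius $C\sqrt N$ by $e^{C^2N-|x|^2-|u|^2}$ and integrate. There are thus at most $C^Nt^{\beta N-D}$ grid points.

If $\|J\|_{\rm op}\le L$, the rounded point has $\|R\|\le Ct$. For a fixed grid point, $J\pi$ and the part of $J^Tu$ orthogonal to $\pi$ consist of $D-1$ independent Gaussians with variances bounded below. So $\|R\|\le Ct$ has probability at most $(Ct)^{D-1}$. The union bound is $C^Nt^{\beta N-1}$, with $C$ independent of $t$. ∎

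For $r>\eta$ define
$$\Lambda(f,r)=\max_{\omega\in\mathbb C,\ |\omega|=r}\big[\alpha(\operatorname{Re}\omega-1-\log r)+f\log|\omega-\eta|\big].$$

**Lemma 4.** Fix $r>\eta$ and $\gamma>0$. For small $\lambda>0$, with probability at least $1-e^{-N}$, all faces satisfy
$$|\det(Q_F-\mathrm i\lambda)|\le e^{N(\Lambda(k/N,r)+\gamma)}.$$

*Proof.* We have $Q_F=W-\eta$, where $W$ is a $k\times k$ Wishart matrix with $P$ samples and mean $I$. Put $x=\eta+\mathrm i\lambda$.

The quantity $\log|\det(W-x)|$ is a sum of a Lipschitz function over singular values. It is therefore an $O(1)$-Lipschitz function of the $a^\mu_{s,i}$. By Gaussian concentration it exceeds its mean by $\gamma N/2$ with probability at most $e^{-cN^2}$. There are at most $2^{NS}$ faces, so it remains to bound the mean.

Expanding in principal minors,
$$\mathbb E\det(W-x)=\sum_{j\le\min(k,P)}\binom kj\frac{P!\,(-x)^{k-j}}{(P-j)!\,P^j}=\frac{P!}{P^P}\oint_{|\omega|=r}\frac{e^{P\omega}(\omega-x)^k}{\omega^{P+1}}\frac{d\omega}{2\pi\mathrm i}.$$
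This is the Laguerre polynomial $P^{-k}k!\,L_k^{(P-k)}(Px)$. For $k>P$ it is a multiple of $x^{k-P}L_P^{(k-P)}(Px)$. When $k/P$ has a positive limit, its zeros are bounded and converge in distribution to the Marchenko–Pastur law [17], as do the eigenvalues of $W$ [20]. Hence
$$\mathbb E\log|\det(W-x)|=\log|\mathbb E\det(W-x)|+o(N).$$
When $k=o(N)$ both sides are $o(N)$, so the estimate is uniform in $k$.

Now bound the contour integral by the maximum of its integrand. Use $P!/P^P=e^{-P+o(N)}$ and $|\omega-x|\le|\omega-\eta|\,(1+\lambda/(r-\eta))$. ∎

### A.3 Counting approximate states

Fix a type $(G,\rho,f)$ with $\rho>0$, and numbers $b>0$ and $r>\eta$. Put $\nu=\rho\sqrt{G/\alpha}$ and
$$\Sigma=\Lambda(f,r)-f\log b+\frac\alpha2(1-\rho^2+2\log\rho)+\frac{\alpha(b+\eta-\rho^2)^2}{2\rho^2}.\tag{8}$$
To a state we attach the vector $z=(b\pi+v+h)/\nu$.

**Proposition 5.** For every $\gamma>0$ there is $\varepsilon>0$ such that the following holds for large $N$.

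Let $Z\subset\mathbb R^{NS}$ be deterministic, and let $p_Z$ be the standard Gaussian measure of its $\gamma$-neighborhood in $\|\cdot\|$. For each $(F,\pi,u)$ let $\mathcal E(F,\pi,u)$ be an event independent of $(J\pi,J^Tu)$, of probability at most $p_{\mathcal E}$. Consider $\varepsilon$-states such that

- the type is within $\varepsilon$ of $(G,\rho,f)$;
- $z\in Z$;
- $\mathcal E(F,\pi',u')$ occurs for all $\pi'\in F$ and $u'$ with $\|\pi'-\pi\|,\|u'-u\|\le\gamma$.

The probability that such a state exists is at most $3e^{-N}+e^{N(\Sigma+\gamma)}p_Z\,p_{\mathcal E}$.

When we do not specify $Z$ or $\mathcal E$, they are the whole space.

*Proof.* We choose $\lambda,\beta,t,\delta,\varepsilon$ in this order, each small in terms of the previous ones. Here $o(1)$ denotes a quantity that these choices, followed by large $N$, make as small as we wish. Let $\varphi_\delta$ be the centered Gaussian density with covariance $\delta^2I$.

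*Step 1: one state gives a large integral.* Assume $\|J\|_{\rm op}\le L$ and the conclusions of Lemmas 3 and 4, and take a state as in the statement.

For each $t$-marginal agent, replace $(\pi_i,v_i)$ by $((1-\delta)\pi_i+\delta\pi^\circ,\ v_i+\delta v^\circ)$, where $(\pi^\circ,v^\circ)$ is a fixed relative interior point of $F_i\times C_{F_i}$. This agent is now at distance at least $c\delta$ from the boundary. If $\varepsilon\le\delta\sqrt\beta$, the new residual satisfies $|R_0|^2\le C\beta\delta^2N$.

Now displace $(\pi,v,u)$ by $\xi\in T_F\times T_F^\perp\times\mathbb R^P$, using orthonormal coordinates agent by agent. Let $\Omega$ be the symmetric box in which the coordinates of marginal agents are at most $c\delta/\sqrt S$ in size, and all others at most $t/\sqrt S$. For $\xi\in\Omega$ the pair $(\pi,v)$ stays in $F\times C_F$. The residual is $R_0+\mathcal M\xi$, where
$$\mathcal M(d,v,u)=(Jd-u,\ J^Tu+v-\eta d).$$

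Eliminating $u$ and $v$ gives $\mathcal M=A_1\operatorname{diag}(Q_F,I)A_2$, with $|\det A_j|=1$ and $\|A_j^{\pm1}\|_{\rm op}\le C$. So the singular values $s_j$ of $\mathcal M$ are at least a constant times those of $\operatorname{diag}(Q_F,I)$. For $\lambda_1$ a suitable constant times $\lambda$, it follows that
$$\det(\mathcal M^T\mathcal M+\lambda_1^2)=(\det Q_F)^2\prod_j\Big(1+\frac{\lambda_1^2}{s_j^2}\Big)\le|\det(Q_F-\mathrm i\lambda)|^2(1+\lambda^2)^D.$$
The resulting inequality extends to singular $Q_F$ by continuity.

Let $\xi$ be centered Gaussian with covariance $\delta^2(\mathcal M^T\mathcal M+\lambda_1^2)^{-1}$. By the symmetry of $\Omega$,
$$\int_\Omega\varphi_\delta(R_0+\mathcal M\xi)\,d\xi\ \ge\ e^{-|R_0|^2/2\delta^2}\det(\mathcal M^T\mathcal M+\lambda_1^2)^{-1/2}\,\mathbb P(\xi\in\Omega).$$
Šidák's inequality [18] says that a centered Gaussian vector lies in a symmetric box with probability at least the product of the coordinate probabilities. Each coordinate of $\xi$ has variance at most $\delta^2/\lambda_1^2$. Hence $\mathbb P(\xi\in\Omega)\ge(c\lambda_1)^{S\beta N}(1-o(1))^D$. By Lemma 4 the integral is at least $e^{-N(\Lambda(f,r)+o(1))}$.

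*Step 2: the mean of the integral.* The points used in Step 1 lie in a deterministic set $\mathcal X$ of tuples $(F,\pi,v,u)$ with $\pi\in F$ and $v\in C_F$. It is defined by these conditions:

- $\|u\|,\|v\|\le C$;
- the type is within $Ct$ of $(G,\rho,f)$;
- (5) holds with error $Ct$;
- $z$ is in the $\gamma$-neighborhood of $Z$.

The event $\mathcal E$ occurs at each point used in Step 1. By Markov's inequality, the probability to be bounded is at most
$$3e^{-N}+e^{N(\Lambda(f,r)+o(1))}\sum_F\int_{\mathcal X}\mathbb E[\varphi_\delta(R)1_{\mathcal E}]\,d\pi\,dv\,du.\tag{9}$$

Let $\perp$ denote projection orthogonal to $\pi$. Bound by $1/\delta$ the one-dimensional factor of $\varphi_\delta(R)$ in the direction $(0,\pi)$. Since $J\pi$, $(J^Tu)_\perp$ and $\mathcal E$ are independent,
$$\mathbb E[\varphi_\delta(R)1_{\mathcal E}]\le e^{o(1)N}p_{\mathcal E}\ \varphi_{\sqrt{G/\alpha}}(u)\ \varphi_\nu((v+h)_\perp).$$
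By (5),
$$|\nu z|^2=|(v+h)_\perp|^2+NG(b+\eta-\rho^2)^2+o(1)N.$$
So the last density equals $\varphi_\nu(\nu z)\exp N[\alpha(b+\eta-\rho^2)^2/2\rho^2+o(1)]$.

By the chi-square tail bound, the integral over $u$ is at most $\exp N[\frac\alpha2(1-\rho^2+2\log\rho)+o(1)]$. By the tiling property,
$$\sum_F\int\varphi_\nu(\nu z)\,d\pi\,dv\le b^{-fN}e^{o(1)N}p_Z.$$
Inserting these bounds into (9) gives (8). ∎

### A.4 $0<\eta<\eta_c$

**Proposition 6.** Let $0<\eta<\eta_c$. There is $c_0>0$ such that for every $\gamma>0$ there is $\varepsilon>0$ with the following property. For deterministic $h$ and $q\in\mathbb R^P$, w.o.p. every $\varepsilon$-state satisfying
$$|h|^2\le L^2\,h\cdot(\pi-\pi^0)+\varepsilon N\tag{$*$}$$
has

(i) type within $\gamma$ of $(\hat G,\hat\rho,\hat f)$, and $\|h\|\le\gamma$;

(ii) $|Jd+q|^2\ge(\eta+c_0)(|d|^2+|q|^2)$ for all $d\in T_F$.

The probability bound is uniform in $h$ and $q$.

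*Proof of (i).* We have $1-w_y/\sqrt\alpha\ge\sqrt{\eta_c}$ for all $y$. By Lemma 2, for small $\varepsilon$ all types lie in a compact set on which $\rho^2>\eta$. By compactness it suffices to treat a small neighborhood of each $(G,\rho,f)$ in this set.

Take $r=\rho$. Let $\omega=\rho e^{\mathrm i\theta}$ attain the maximum in $\Lambda$, and choose $b=|\omega-\eta|$. Then
$$\Sigma=\alpha(\rho\cos\theta-1)+\frac\alpha2(1-\rho^2)+\frac{\alpha(b+\eta-\rho^2)^2}{2\rho^2}.$$
This expression vanishes when $\theta=0$ and $b=b_0:=\rho-\eta$. Since $b\ge b_0$ and $\rho^2>\eta$,
$$(b+\eta-\rho^2)^2-(b_0+\eta-\rho^2)^2\le b^2-b_0^2=2\rho\eta(1-\cos\theta).$$
Hence
$$\Sigma\le-\frac\alpha\rho\,(\rho^2-\eta)(1-\cos\theta)\le0.\tag{10}$$
If $\cos\theta<1$, Proposition 5 excludes all states of nearby type.

Otherwise $b=\rho-\eta$. Put $y=\nu/b$, so that $\pi=\Pi(yz-h/b)$. Consider two functions of $z$:

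- the quadratic Wasserstein distance between the empirical law of $z_1,\dots,z_N$ and the standard normal law on $\mathbb R^S$;
- $h\cdot(\Pi(yz)-\pi^0)/N$.

Let $Z$ be the set where one of them exceeds $\gamma_1>0$. Both functions are $O(N^{-1/2})$-Lipschitz, and their Gaussian means tend to zero. A small neighborhood of $Z$ therefore has exponentially small Gaussian measure. By Proposition 5, for small $\varepsilon$, w.o.p. all $\varepsilon$-states of nearby type have $z\notin Z$.

Projections are monotone, so $h\cdot\pi\le h\cdot\Pi(yz)$. Condition $(*)$ then gives $\|h\|^2\le L^2\gamma_1+\varepsilon$. As $\gamma_1,\varepsilon\to0$, the empirical law of $x_i=yz_i-h_i/b$ thus tends to that of $yz$, uniformly over these states. Off finitely many hyperplanes, $F_i$ is the support of $\Pi(x_i)$ and is locally constant. Writing $\pi_T$ for the projection of $\pi$ on $T_F$, we obtain
$$\|\pi\|^2\to G_y,\qquad \frac{z\cdot\pi}N\to\zeta_y,\qquad \frac kN\to f_y,\qquad \frac{|\pi_T|^2}{|\pi|^2}\to g_y.\tag{11}$$
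On the other hand, (5) gives $z\cdot\pi/N\to(1-\rho)\sqrt{\alpha G}$.

So such states are absent for small $\gamma_1$ and $\varepsilon$, unless $G=G_y$, $f=f_y$ and $\rho=1-w_y/\sqrt\alpha$. In that case $y=\nu/b$ reads $1-\kappa_y/\sqrt\alpha=\eta/\rho$. Then $\Theta_y=\eta$, and so $y=\hat y$. This proves (i).

*Proof of (ii).* The problem is invariant under rotations of $\mathbb R^P$. It therefore suffices to take $q$ Gaussian with covariance $I/P$, independent of $J$, and to prove
$$|Jd+d_0q|^2\ge(\eta+2c_0)(|d|^2+d_0^2)\qquad(d\in T_F,\ d_0\in\mathbb R).\tag{12}$$

First fix a deterministic $(F,\pi,u)$ with $k/N$ near $\hat f$ and $|\pi_T|^2\le|\pi|^2/2$. Put $e=\pi/|\pi|$ and $\bar u=u/|u|$, and define
$$J'=(I-\bar u\bar u^T)J(I-ee^T),\qquad q'=(I-\bar u\bar u^T)q.$$
We claim that, for a fixed small $c_0>0$, w.o.p.
$$|J'd+d_0q'|^2+(\eta/\hat\rho)^2(e\cdot d)^2\ge(\eta+3c_0)(|d|^2+d_0^2)\tag{13}$$
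for all $d\in T_F$ and all $d_0$.

For $d\in T_F$ we have $(e\cdot d)^2\le|d|^2/2$, so $|e\cdot d|\le|d_\perp|$. In the variable $d'=(d_\perp,d_0)$ we can thus write $e\cdot d=\bar e\cdot d'$, with $\bar e$ deterministic and $|\bar e|\le1$. The first term of (13) is $d'\cdot Wd'$, where $W$ is a Wishart matrix of size $k+1$ with $P-1$ samples. With $\eta'=\eta+3c_0$, claim (13) is
$$W-\eta'\succeq(\eta'-\eta^2/\hat\rho^2)\,\bar e\bar e^T.$$

Since $\hat y<y_c$, we have $\sqrt\eta<\hat\rho<1$. By Lemma 1,
$$\hat f/\alpha=(1-\hat\rho)(1-\eta/\hat\rho)<(1-\sqrt\eta)^2.\tag{14}$$
Hence $\eta$ lies strictly below the lower edge $(1-\sqrt{\hat f/\alpha})^2$ of the Marchenko–Pastur law. The Stieltjes transform of that law at $\eta$ is $1/(\rho-\eta)$, where $\rho$ is the larger root of $(1-\rho)(\rho-\eta)=\rho\hat f/\alpha$ [20]. By (14) this root is $\hat\rho$.

The smallest eigenvalue and the spectral measure of $W$ concentrate w.o.p. [19, 20], and its eigenvectors are uniformly distributed. So $\bar e\cdot(W-\eta)^{-1}\bar e$ is w.o.p. close to $|\bar e|^2/(\hat\rho-\eta)$. The claim follows for small $c_0$, because
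$$\frac{\eta-\eta^2/\hat\rho^2}{\hat\rho-\eta}=\frac\eta{\hat\rho^2}\cdot\frac{\hat\rho^2-\eta}{\hat\rho-\eta}<1.$$

For such $(F,\pi,u)$, let $\mathcal E$ be the event that (13) fails or $|\bar u\cdot q|>c_0/10$. For other triples let $\mathcal E$ be empty. This event is independent of $(J\pi,J^Tu)$, and $p_{\mathcal E}\le e^{-cN}$.

Now take an $\varepsilon$-state satisfying $(*)$, and any point close to it. By (i), (11) and $g_{\hat y}<1/2$, this point is of the kind just considered. Its residual and $\|h\|$ are small, and $v\perp T_F$. Therefore
$$\bar u\cdot Jd=(\eta/\hat\rho)\,e\cdot d+o(1)|d|,\qquad |(I-\bar u\bar u^T)Je|=o(1).$$
Split $Jd+d_0q$ into its components along and orthogonal to $\bar u$. This shows that (12) holds unless $\mathcal E$ occurs.

A state violating (12) thus makes $\mathcal E$ occur at all nearby points. By Proposition 5 and (10), this has exponentially small probability. ∎

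### A.5 $\eta>\eta_c$

We prove Theorem 2 for Gaussian strategies, taking $h=0$. In Steps 1 and 2 we assume $\eta_c<\eta\le\Theta_\infty$. Put $r=1-\kappa_{\hat y}/\sqrt\alpha$. Then $\hat\rho r=\eta$. Since $\hat y>y_c$, we have $\hat\rho<\sqrt\eta<r$.

*Step 1: the RS type does not occur.* We show that each type $(\hat G,\hat\rho,f)$ with $0\le f\le\hat f$ has $\Sigma<0$ for a suitable $b$.

Let $\hat y<\infty$. Then $\hat\rho>\eta$ and $\hat f=\alpha(1-\hat\rho)(1-r)$. Put
$$\ell_f(x)=\alpha(x-1-\log x)+f\log(x-\eta).$$
With $\omega=re^{\mathrm i\theta}$, the expression maximized in $\Lambda(f,r)$ is concave in $\cos\theta$. Its slope at $\cos\theta=1$ is positive, because
$$\frac{f\eta}{(r-\eta)^2}\le\alpha\,\frac{\hat\rho(1-r)}{r(1-\hat\rho)}<\alpha.$$
Hence $\Lambda(f,r)=\ell_f(r)$. With $b=\hat\rho-\eta$ we get
$$\Sigma=\ell_f(r)-\ell_f(\hat\rho)\le\ell_{\hat f}(r)-\ell_{\hat f}(\hat\rho)=\alpha\int_{\hat\rho}^r\frac{(x-\hat\rho)(x-r)}{x(x-\eta)}\,dx<0.$$

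If $\hat y=\infty$, then $\hat f=0$, $r=1$ and $\hat\rho=\eta$. As $b\to0$, we have $\Sigma\to\alpha(1-\eta+\log\eta)<0$.

By Proposition 5 and compactness there is $\beta>0$ such that w.o.p. no stationary state has both $(G,\rho)$ within $\beta$ of $(\hat G,\hat\rho)$ and $k/N\le\hat f+(S+1)\beta$.

*Step 2: a ground state with the RS energy would have this type.* Suppose a minimizer $\pi$ has $H_\eta\le N(\hat E+\varepsilon)$, and let $F$ be given by its support. By Lemma 2 and the uniqueness of $\hat y$, its $(G,\rho)$ tends to $(\hat G,\hat\rho)$ as $\varepsilon\to0$. Step 1 then gives $k/N>\hat f+(S+1)\beta$.

Take $t\le1$ from Lemma 3 and put
$$\psi(\pi)=\sum_{s,i}\min(2\pi_{s,i}/t,\,1).$$
An agent who is not $t$-marginal has $\pi_{s,i}\ge t/2$ on her support. Hence $\psi(\pi)\ge N(1+\hat f+\beta)$. Let $X$ be the deterministic set of all profiles that satisfy this inequality and have $G$ close to $\hat G$.

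We have $\mathbb E\psi(\pi^{\hat y})\le N(1+\hat f)$, and $\psi$ is $O(\sqrt N)$-Lipschitz. By the law of large numbers, with probability tending to one, $\pi^{\hat y}$ is at distance at least $c\sqrt N$ from $X$.

For $\hat y<\infty$, inequality (7) now gives $\mathcal W(X)\le\sqrt N(w_{\hat y}-c')$ once the shell is thin enough. The same holds for $\hat y=\infty$. Indeed, profiles in $X$ then put total weight at least $cN$ on strategies that do not maximize $z_{s,i}$, and the gap between the two largest components of $z_i$ has no atom at zero.

By (6), w.o.p. $\rho\ge\hat\rho+c''$ on $X$. The constant $c''>0$ does not depend on $\varepsilon$, so we have a contradiction for small $\varepsilon$.

*Step 3: $\eta>\Theta_\infty$.* Here $\hat E=\Theta_\infty^2-\eta$.

If $\eta_1=\Theta_\infty$ is positive, then $\eta_1>\eta_c$. The result follows from the case $\eta_1$ and from $H_\eta\ge H_{\eta_1}-(\eta-\eta_1)N$.

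If $\Theta_\infty=0$, we must show that $H+\eta N(1-G)\ge cN$. The probability that some vertex of $K$ has $H\le c_1N$ is at most $S^N(ec_1)^{P/2}$, which is exponentially small for small $c_1$. Every $\pi$ is within $\sqrt{N(1-G)}$ of a vertex, because $\max_s\pi_{s,i}\ge|\pi_i|^2$. So w.o.p. $\sqrt{H/N}+L\sqrt{1-G}\ge\sqrt{c_1}$ on $K$, which suffices. ∎

### A.6 Binary strategies

Let $\mathbf J=\begin{pmatrix}0&J\\J^T&0\end{pmatrix}$, a matrix of size $D=P+NS$. Let $\mathcal C$ be a deterministic set of pairs $(X,Y)$ of $D\times2$ matrices with entries in $[-M,M]$. Let $\mathcal A_\varepsilon$ be the event that $\|\mathbf JX-Y\|\le\varepsilon$ for some pair, where matrices are treated as vectors.

**Lemma 7.** For fixed $M,\varepsilon,\gamma>0$ and large $N$, uniformly in $\mathcal C$,
$$\mathbb P_{\rm bin}(\mathcal A_\varepsilon)\le e^{\gamma N}\big(\mathbb P_{\rm Gauss}(\mathcal A_{3\varepsilon})+e^{-N}\big).$$

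*Proof.* Choose a net $\mathcal C_0\subset\mathcal C$ of size at most $e^{CN}$, so fine that on $\mathcal A_\varepsilon\cap\{\|J\|_{\rm op}\le L\}$ one of its pairs has error at most $2\varepsilon$.

For large $M_1$, let $V$ be smooth, constant outside a compact set, and such that $\min(x^2,M_1^2)\le V(x)\le x^2$. Put
$$\Xi=\sum_{(X,Y)\in\mathcal C_0}\exp\Big[\frac{C+2}{\varepsilon^2}\Big(4\varepsilon^2N-\sum V(\mathbf JX-Y)\Big)\Big],\qquad \Phi=\frac\Xi{1+\Xi},$$
where the inner sum runs over entries. On the event above, $\Phi\ge1/2$.

One variable $a^\mu_{s,i}$ affects four entries of $\mathbf JX$, each at rate $O(N^{-1/2})$. The $j$-th derivative of $\log\Phi$ in this variable is therefore $O(N^{-j/2})$ for $j\le3$. By Taylor's formula, replacing one binary variable by a Gaussian one multiplies $\mathbb E\Phi$ by $1+O(N^{-3/2})$. Hence
$$\mathbb E_{\rm bin}\Phi\le e^{O(\sqrt N)}\,\mathbb E_{\rm Gauss}\Phi.$$

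Next, $\Phi\le e^{-2N}$ unless some pair has $\sum V\le5\varepsilon^2N$. Such a pair has error at most $\sqrt5\,\varepsilon$ outside a set $I$ of at most $5\varepsilon^2N/M_1^2$ rows.

Fix $I$, suppose that this happens and that $\|J\|_{\rm op}\le L$, and redraw the rows and columns of $\mathbf J$ indexed by $I$. The change of the error outside $I$, and the new error on $I$, have conditional mean square $O(M^2|I|)$. For large $M_1$, the new Gaussian matrix thus lies in $\mathcal A_{3\varepsilon}$ with conditional probability at least $1/2$. There are at most $e^{\gamma N/2}$ sets $I$ if $M_1$ is large. Summing over them finishes the proof. ∎

The vectors attached to a stationary state need not have bounded entries. We absorb their large entries into $h$ and $q$.

**Proposition 8.** Let $0<\eta<\eta_c$ and $\gamma>0$, with binary or Gaussian strategies. W.o.p., for every stationary state $\pi$ and every face with $\pi\in F$ and $v(\pi)\in C_F$, the type is within $\gamma$ of $(\hat G,\hat\rho,\hat f)$ and $Q_F$ is positive definite.

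*Proof.* The Gaussian case is Proposition 6 with $h=0$ and $q=0$. Let $J$ be binary, and write $o_M(1)$ for quantities that vanish as $M\to\infty$.

*Step 1: removing large entries.* We write $J_B$ for a set of rows of $J$, $J_I$ for a set of columns, and $J_{B,I}$ for their intersection. W.o.p. $\|J\|_{\rm op}\le L$ and, for all $B$ and $I$ of size at most $CN/M^2$,
$$\|J_{B,I}\|_{\rm op},\quad \|J_I^TJ_I-\mathrm{Id}\|_{\rm op},\quad \|J_B\pi^0\|\quad\text{are all }o_M(1).\tag{15}$$
This follows from the standard bounds for sub-Gaussian matrices [19, Theorems 4.4.5 and 4.6.1] and a union bound over the $e^{o_M(1)N}$ choices of sets.

Take a stationary state, a face $F$ as in the statement, and $d\in T_F$ with $\|d\|\le1$. Put $u=J\pi$ and $p=Jd$. Let $B$ be the set of rows where $|u_\mu|>M$ or $|p_\mu|>M$. Let $I$ consist of all the columns of those agents who have an entry of $v$ or $d$ larger than $M$ in size. Both sets have size at most $CN/M^2$.

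Let $u',p',v',d'$ be the vectors with their entries in $B$ or $I$ set to zero. Then $v'\in C_F$ and $d'\in T_F$. Put
$$h=J_B^Tu_B,\qquad q=J_Id_I.$$
By (15),
$$|h|\le L|u_B|,\qquad h\cdot(\pi-\pi^0)=|u_B|^2+o_M(1)N,\qquad |q|^2=|d_I|^2+o_M(1)N.\tag{16}$$
In particular $(*)$ holds for large $M$.

Let $\tilde J$ be $J$ with the rows $B$ and the columns $I$ redrawn. With conditional probability at least $1/2$, the three vectors
$$\tilde J\pi-u',\qquad \tilde J^Tu'+v'+h-\eta\pi,\qquad \tilde Jd'+q-p'\tag{17}$$
have $\|\cdot\|=o_M(1)$. Indeed, outside $B$ and $I$ the last two vanish and the first equals $(\tilde J_I-J_I)\pi_I$. The terms with redrawn entries have mean square $O(|B|+|I|)$. The remaining terms $J_I\pi_I$, $\eta\pi_I$, $h_I$ and $q_B$ are small, the last two by (15).

*Step 2: there are few choices of $(h,q)$.* The vectors $h$ and $q$ lie in subspaces of dimension at most $CN/M^2$. These subspaces are determined by the discarded entries, so they are independent of $\tilde J$. By (15), clipping the entries of $h$ and $q$ to $[-M,M]$ changes them by $o_M(1)$ in $\|\cdot\|$.

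Take nets of mesh $1/M$ in the balls of radius $L^2$ of these subspaces, and clip their points. This gives a family $\mathcal H$ of $e^{o_M(1)N}$ pairs with bounded entries, independent of $\tilde J$. We replace $(h,q)$ by the nearest member of $\mathcal H$, at the cost of further $o_M(1)$ errors.

*Step 3: comparison.* Let $\gamma_1>0$, and take $\varepsilon$ from Proposition 6 with tolerance $\gamma_1$. For fixed $(h,q)$, consider all tuples $(F,\pi,v',u',d',p')$ that satisfy $(*)$ and the membership conditions, norm bounds and entry bounds above. Call a tuple *bad* if conclusion (i) fails for it, or if
$$|d'|^2+|q|^2\ge N/2\quad\text{and}\quad|p'|^2\le(\eta+c_0/2)(|d'|^2+|q|^2).$$
This defines a deterministic set of tuples.

The vectors (17) have the form $\tilde{\mathbf J}X-Y$, where $X$ has columns $(u',\pi)$ and $(0,d')$. All entries of $X$ and $Y$ are bounded by $2M+1$.

By Proposition 6 there are $\varepsilon'>0$ and $c\in(0,1)$, both independent of $M$, such that a Gaussian matrix solves (17) to accuracy $3\varepsilon'$ for some bad tuple with probability at most $e^{-cN}$. By Lemma 7, a binary matrix does so to accuracy $\varepsilon'$ with probability at most $e^{-cN/2}$.

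Now fix $M$ large and sum over the $e^{o_M(1)N}$ choices of $B$, $I$ and $(h,q)\in\mathcal H$. We conclude that w.o.p. no stationary state produces a bad tuple.

If the tuple is not bad, then $\|h\|\le\gamma_1$, and (16) gives $\|u_B\|^2\le2\gamma_1$. The original type is then within $C\sqrt{\gamma_1}$ of the RS type.

Finally, suppose $\|d\|=1$ and $|Jd|^2\le\eta N$. Then $|p'|^2\le\eta N$ and $|d'|^2+|q|^2=(1+o_M(1))N$, so the tuple would be bad. Hence $Q_F$ is positive definite. ∎

*Proof of Theorem 2 for binary strategies.* Let $c$ be the constant from A.5. Repeat the argument with $I=\emptyset$, keeping only the first vector in (17). Call $(\pi,u')$ bad if $|u'|^2-\eta|\pi|^2\le N(\hat E+c/2)$. Since $|u'|\le|J\pi|$, any profile with $H_\eta\le N(\hat E+c/2)$ gives a bad pair. By A.5, Lemma 7 and the union bound over $B$, w.o.p. there is no such profile. ∎

### A.7 Uniqueness and convergence: proof of Theorem 1

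Part (b) follows from (2) and Proposition 8, applied to the face given by the support of the state.

For (a), let $\pi$ be stationary, and let $F$ consist of all strategies with maximal $v_{s,i}$. For $\pi+d\in K$,
$$H_\eta(\pi+d)-H_\eta(\pi)=-2v\cdot d+|Jd|^2-\eta|d|^2.$$
The first term is at least a positive multiple of the distance from $d$ to $T_F$. The quadratic part is positive definite on $T_F$, by Proposition 8. So $\pi$ is a strict local minimum on $K$. It is also the only minimizer on $F$, so there are finitely many stationary states.

For small $\delta>0$ consider the continuous map $\pi\mapsto\Pi(\pi+\delta v(\pi))$. Its fixed points are the stationary states, and it strictly decreases $H_\eta$ elsewhere. Every orbit therefore accumulates at a stationary state. Each such state is an isolated fixed point and a strict local minimum, so it is asymptotically stable. The basins of attraction are thus disjoint, nonempty, relatively open sets that cover $K$. Since $K$ is connected, there is only one.

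In the variables $x_{s,i}=\sqrt{\pi_{s,i}}$, Eq. (3) becomes
$$\dot x_{s,i}=\tfrac12\Gamma_i\,x_{s,i}\,(v_{s,i}-\pi_i\cdot v_i).$$
This is the gradient flow of a polynomial on a product of spheres with rescaled metrics. By Łojasiewicz's theorem [21], every trajectory of an analytic gradient flow on a compact analytic manifold converges. If $\pi(\tau)\to\pi^*$, then $U(\tau)/\tau\to v(\pi^*)$. Strategies whose $v_{s,i}(\pi^*)$ is not maximal therefore have limiting weight zero. So $\pi^*$ is the stationary state. ∎
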